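\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\cM{\mathcal M}
\def\cC{\mathcal C}
\def\vol{\operatorname{vol}}

\begin{document}
\title{The Degrees of Freedom Gain of Coherence Disparity in Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the receivers of a broadcast channel have fading blocks of different length or alignment, a transmitter without channel state information can outperform time sharing. How large this gain can be has been open. This paper answers the question for receivers with $N$ antennas, over all codes and all numbers of receivers and transmit antennas. If the coherence times have integer ratios and arbitrary offsets, the supremum of the sum degrees of freedom is exactly $2N$. For arbitrary ratios it lies between $2N$ and $2N+1+\lceil\log_2N\rceil$. If the block lengths may vary over time between $T$ and $2^JT$, with $J\ge1$, the gain is no longer bounded. With receiver channel knowledge the supremum is then exactly $N(2+J-1/T)$, so each octave of disparity is worth one degree of freedom per receive antenna. All these values are approached for long blocks when the cost of training is included. For aligned blocks, we show that the outer bound of Fadel and Nosratinia is false in general, and we prove that product superposition is nevertheless optimal for receivers with equal numbers of antennas. The converses for fixed coherence times rest on an inequality stating that additional Gaussian fading cannot reduce the entropy of a received signal by more than a double logarithm of the power.
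\end{abstract}

\section{Introduction}

Receivers that move at different speeds see fading blocks of different lengths, and their blocks need not begin together. Such disparity is one of the few resources left to a transmitter without channel state information (CSIT). Its ultimate value has not been known.

When all receivers share their fading blocks and know their own channels (CSIR), time sharing is optimal in degrees of freedom~\cite{Huang,Vaze}. Two techniques exploit unequal blocks. The first is the product superposition of Li and Nosratinia~\cite{Li}, which sends data to a slow receiver during the pilots of a fast one. Fadel and Nosratinia~\cite{Fadel} extended it to $K$ receivers and to general coherence times. The second is the blind interference alignment of Jafar~\cite{Jafar}, which attains $4/3$ degrees of freedom with two staggered single-antenna receivers. If the receivers can switch antenna modes at will, blind alignment attains $MK/(M+K-1)$ with $M$ transmit antennas~\cite{Gou}. Under natural block fading, where a channel state never returns, the best figure that we know of is $2K/(K+1)$, due to Zhou, Zhang and Lau~\cite{Zhou}. It was not known whether natural disparity could also give a gain that grows with $M$ and $K$.

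Less is known about outer bounds. The aligned image sets method of Davoodi and Jafar~\cite{AIS,Coh} compares the entropies at different receivers, but it uses fresh channel uncertainty in every slot. For aligned blocks, an outer bound is stated in~\cite[Theorem~3]{Fadel}. It is derived from the assertion~\cite[Lemma~2]{Fadel} that lengthening the coherence times cannot shrink the degrees of freedom region. Section~\ref{sec:example} shows that both statements are false. The optimality of product superposition for equal numbers of receive antennas, which is deduced from them, therefore needs a new proof.

The results of this paper are listed in Table~\ref{tab}. With fixed coherence times, disparity gives only a constant factor, however many antennas and receivers there are. For integer ratios the factor is exactly two, so no code improves on the limit of staggered blind alignment. The proof compares every receiver with a virtual one whose channel is a random spline.

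With coherence times that vary, the gain grows without bound, and we find its exact logarithmic law. The scheme separates the time scales by finite differences. It lets the receivers exchange fast and slow roles, in the spirit of the alternating CSIT schemes of Tandon {\em et al.}~\cite{Tandon}.

\begin{table*}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|}
\hline
Coherence times & Degrees of freedom\\ \hline
Aligned, integer ratios ($N\le M$, $2N\le T_1$, no CSIR) & Region: $\sum_{k\le j}d_k\le N(1-N/T_j)$ for all $j$\\ \hline
Integer ratios, any offsets & $\sup d_\Sigma=2N$\\ \hline
Any ratios, any offsets & $2N\le\sup d_\Sigma\le 2N+1+\lceil\log_2N\rceil$\\ \hline
Varying within $[T,2^JT]$, $J\ge1$ (CSIR) & $\sup d_\Sigma=N(2+J-1/T)$\\ \hline
\end{tabular}
\caption{Block-fading broadcast channel without CSIT. The suprema are over $M$, $K$ and the coherence patterns of each class.}
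\label{tab}
\end{table*}

Since a fading coefficient is reused throughout a block, comparing two receivers leads to a Kakeya problem for complex lines in high dimension. For real lines, the Kakeya set conjecture was proved in three dimensions by Wang and Zahl~\cite{WZ}, and recent preprints treat the maximal conjecture in three dimensions and the set conjecture in four~\cite{OpenAI}. We know of no published result that covers the estimate needed here, so Appendix~\ref{app:kakeya} proves it in full. It serves as a tool, and no priority is claimed for it.

\section{Broadcast Channel with Aligned Coherence Times}

A transmitter with $M$ antennas sends independent uniform messages $W_1,\dots,W_K$ to $K$ receivers with $N$ antennas each. Receiver $k$ observes
\begin{equation}
y_k(t)=H_k(t)x(t)+z_k(t),
\end{equation}
where $z_k(t)$ is i.i.d.\ $\mathcal{CN}(0,I)$ and a code of length $n$ satisfies $\sum_t\E|x(t)|^2\le n\rho$. The {\em coherence pattern} of receiver $k$ is a periodic partition of $\Z$ into intervals, called blocks. The matrix $H_k(t)$ is constant on each block and has i.i.d.\ $\mathcal{CN}(0,1)$ entries, independently across blocks and receivers. All nodes know the patterns. The transmitter does not know the fading and has no feedback.

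The degrees of freedom $d_k$ are the pre-logs of achievable rates. We write $C_\Sigma(\rho)$ for the sum capacity and $d_\Sigma=\limsup_{\rho\to\infty}C_\Sigma(\rho)/\log\rho$. Also, $W^k=(W_1,\dots,W_k)$, and $\eta(P)=\log\log(e^e+P)$, which is concave. Constants $c,C>0$ may depend on dimensions and channel parameters, but never on $\rho$, $n$ or the code.

\subsection{Channel Enhancement and Training}

The following lemma is a valid form of channel enhancement. It concerns entropies rather than rate regions.

\begin{lemma}\label{lem:fade}
Let $G$ be a zero-mean circularly symmetric Gaussian $p\times q$ matrix with arbitrary, possibly singular, covariance. Let $G_1,\dots,G_f$ be copies of $G$, and let $Z_1,\dots,Z_f$ be $\mathcal{CN}(0,I_p)$. Suppose that these are mutually independent and independent of $(U,(V_i,X_i)_{i\le f})$, whose law is arbitrary subject to $\sum_i\E(|V_i|^2+|X_i|^2)\le fP$. Then
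\begin{equation}
h\big((V_i+Z_i)_i\,\big|\,U\big)\le h\big((V_i+G_iX_i+Z_i)_i\,\big|\,(G_i)_i,U\big)+fC\eta(P),
\end{equation}
where $C$ depends only on the law of $G$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:fade}.
\end{IEEEproof}

The achievable schemes below have a common form. In each period, which is at least as long as every block, the input is a fixed linear function of independent scalar symbols. For almost every value of its channels, receiver $k$ has a linear function of its outputs in that period which equals its own symbols plus noise. We call this a {\em zero-forcing scheme}, and denote by $d_k$ the number of symbols per slot for receiver $k$.

\begin{lemma}\label{lem:pilot}
A zero-forcing scheme achieves $(d_k)_k$ with CSIR. If all blocks are dilated by an integer factor $D>M$, then $(1-M/D)(d_k)_k$ is achievable without CSIR.
\end{lemma}
\begin{IEEEproof}
Use independent Gaussian codebooks with symbol power $c\rho$. Coding separately over even and odd periods makes the channel memoryless. Each symbol is recovered with an almost surely finite noise variance $\sigma^2(H)$ that does not depend on $\rho$. By Fatou's lemma, $\E\log(1+c\rho/\sigma^2(H))\ge(1-o(1))\log\rho$. This proves the first claim.

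For the second, replace each slot by $D$ slots. The first $M$ carry the pilots $\sqrt\rho\,I_M$, and the others carry $D-M$ interleaved copies of the scheme. Consider one period of one copy, with input $X$. Let $u$, $Y$, $H$ and $\hat H$ be the symbols, outputs, channels and pilot observations of a receiver. Then
\[
I(u;Y|\hat H)\ge I(u;Y|H)-I(H;Y|\hat H,X).
\]
The last term is $O(1)$, since the estimation errors have variance at most $1/(1+\rho)$.
\end{IEEEproof}

\subsection{Optimality}

\begin{theorem}\label{thm:aligned}
Let the blocks of receiver $k$ be $[iT_k,(i+1)T_k)$, $i\in\Z$, where $T_k$ divides $T_{k+1}$. Let $N\le M$ and $2N\le T_1$. Without CSIR, the degrees of freedom region is the set of nonnegative tuples with
\begin{equation}\label{eq:region}
\sum_{k\le j}d_k\le N\Big(1-\frac N{T_j}\Big),\qquad j=1,\dots,K.
\end{equation}
\end{theorem}

\begin{IEEEproof}
A nonzero vertex of~\eqref{eq:region} is given by a set $j_1<j_2<\cdots$ of active receivers, with $d_{j_1}=N(1-N/T_{j_1})$ and $d_{j_i}=N^2(1/T_{j_{i-1}}-1/T_{j_i})$ for $i\ge2$. Product superposition achieves these tuples~\cite[Theorem~2]{Fadel}.

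For the converse it suffices to treat $j=K$, since the other messages can be regarded as encoder randomness. Let $n$ consist of $f$ frames of length $T_K$, and let $X$ and $Y_k$ be the whole input and output sequences. Fano's inequality gives $nR_k\le I(W_k;Y_k|W^{k-1})+o(n)$. Hence
\begin{equation}\label{eq:chain}
n\sum_kR_k\le h(Y_1)-h(Y_K|X)+\sum_{k<K}\big[h(Y_{k+1}|W^k)-h(Y_k|W^k)\big]+o(n).
\end{equation}

Put $\beta^2=T_k/T_{k+1}$. Over a frame, the covariance of $H_k$ dominates that of $\beta H_{k+1}$. We may thus write $H_k=\beta H_{k+1}+G$ in distribution, with $G$ an independent Gaussian process. Apply Lemma~\ref{lem:fade} with $V=\beta H_{k+1}X$:
\[
h(Y_k|W^k)\ge h(Y_k|G,W^k)\ge h(\beta H_{k+1}X+Z|W^k)-fC\eta(\rho).
\]
Replacing the noise $Z$ by $\beta Z$ can only lower the last entropy, and turns it into $h(Y_{k+1}|W^k)+nN\log\beta^2$. So every bracket in~\eqref{eq:chain} is at most $nC\eta(\rho)$.

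The first two terms of~\eqref{eq:chain} are bounded with the singular value geometry of~\cite{Zheng}. Consider one frame. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of its $M\times T_K$ input, let $P$ be its mean energy, and put $\lambda_i=\E\log(1+\sigma_i^2)$. The frame contributes at least $N\sum_{i\le N}\lambda_i$ to $h(Y_K|X)$.

Let $Y$ be the $N\times T_1$ output of receiver 1 in one block of this frame, with singular values $s_1\ge\dots\ge s_N$. The Jacobian of the singular value decomposition is a constant times $\prod_is_i^{2(T_1-N)+1}\prod_{i<i'}(s_i^2-s_{i'}^2)^2$. Therefore the matrices with $s_i\le r_i$ for all $i$ have volume at most $C\prod_ir_i^{2(T_1+N+1-2i)}$. Condition on the integers $\lceil\log_2(2+s_i)\rceil$, whose entropy is at most $C\eta(P)$, and use $s_i\le\|H\|\sigma_i+\|Z\|$. This gives
\[
h(Y)\le\sum_{i\le N}(T_1+N+1-2i)\lambda_i+C\eta(P).
\]
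The frame thus contributes at most $\sum_{i\le N}c_i\lambda_i+C\eta(P)$ to $h(Y_1)-h(Y_K|X)$, where
\[
c_i=\frac{T_K}{T_1}(T_1+N+1-2i)-N\ge0,\qquad\sum_{i\le N}c_i=N(T_K-N).
\]
Since $\lambda_i\le\log(1+P)$, concavity yields $\sum_kR_k\le N(1-N/T_K)\log(1+\rho)+C\eta(\rho)$.
\end{IEEEproof}

\subsection{Numerical Example}\label{sec:example}

The situation changes when the faster receiver has more antennas. Let $M=3$, let receivers 1 and 2 have two antennas and one antenna, and let $(T_1,T_2)=(1,2)$. Send $x(0)=u+ve_1$ and $x(1)=u$, where $u\in\C^3$ is for receiver 1, $v\in\C$ is for receiver 2, and $e_1$ is the first unit vector.

Receiver 2 obtains $v$ from $y_2(0)-y_2(1)$. Receiver 1 has four equations in $(u,v)$. They are independent unless $e_1$ and the kernels of $H_1(0)$ and $H_1(1)$ are coplanar, which has probability zero. By Lemma~\ref{lem:pilot}, the pair $(1-3/D)(3/2,1/2)$ is achievable without CSIR for aligned coherence times $(D,2D)$.

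For $D\ge16$ this pair has $d_1/2+d_2>1$. It violates~\cite[Theorem~3]{Fadel}, as stated in the arXiv version, which implies $d_1/2+d_2\le1$. That inequality does hold for identical blocks~\cite{Huang}, so~\cite[Lemma~2]{Fadel} fails too.

\section{General Coherence Times}

We now allow any ratios and any offsets.

\begin{theorem}\label{thm:fixed}
Let the blocks of receiver $k$ be $[\tau_k+iT_k,\tau_k+(i+1)T_k)$, $i\in\Z$, with $T_1\le\dots\le T_K$. For all $M$ and $K$, even with CSIR,
\begin{equation}
d_\Sigma\le2N+1+\lceil\log_2N\rceil .
\end{equation}
If each $T_k$ divides $T_{k+1}$, then $d_\Sigma\le2N$. Conversely, there are channels with equal coherence times for which $d_\Sigma$ is arbitrarily close to $2N$ without CSIR.
\end{theorem}

\subsection{Achievability}

We use a version of the staggered alignment of~\cite{Jafar,Zhou}. Take $M=2N$, $T_k=K+1$ and $\tau_k=k$. Let $u_k\in\C^{2N}$ be the symbols of receiver $k$, put $u_0=u_{K+1}=0$, and send $x(t)=u_{t+1}-u_t$ for $0\le t\le K$. Receiver $k$ adds its outputs before slot $k$, and separately those from slot $k$ on. Up to noise it obtains $Hu_k$ and $-H'u_k$, with $H$ and $H'$ independent. This zero-forcing scheme has sum $2NK/(K+1)$, and Lemma~\ref{lem:pilot} proves the last claim.

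\subsection{Outer Bound}

We construct $K$ virtual receivers with $r$ antennas each, where $r$ is the claimed bound. The $k$th one can simulate receiver $k$, and Lemma~\ref{lem:fade} orders their entropies.

{\em Step 1: Nested knots.} There are discrete sets $\cC_1\supseteq\dots\supseteq\cC_K$ of real numbers such that
\begin{equation}\label{eq:knots}
N\le\#\big(\cC_k\cap(a,a+T_k]\big)\le r-N\qquad\text{for every real }a.
\end{equation}
For integer ratios, take $\cC_k=(T_k/N)\Z$ and $r=2N$.

In general we use the van der Corput ordering. Let $p=\lceil\log_2N\rceil$, and let $\operatorname{rev}(i)$ be the $p$-bit reversal of $i\bmod2^p$. For $e\in\Z$ and $0\le j\le2^p$ put
\[
\cC(e,j)=2^{e+1}\Z\cup\{2^e(2i+1):i\in\Z,\ \operatorname{rev}(i)<j\}.
\]
As $\cC(e,2^p)=\cC(e-1,0)$, these sets form a chain. For $j<2^p$, the binary expansion of $j$ splits $\cC(e,j)$ into at most $p+1$ arithmetic progressions. Its counts in two half-open intervals of equal length therefore differ by at most $p+1$.

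Let $\cC_k$ be the smallest member of the chain that satisfies the lower bound in~\eqref{eq:knots}. These sets are nested. Let $\cC(e,j)$, $j<2^p$, be the predecessor of $\cC_k$. It has at most $N-1$ points in some interval of length $T_k$, and hence at most $N+p$ in every such interval. Since it contains $2^{e+1}\Z$, we also have $T_k<N2^{e+1}\le2^{e+1+p}$. The set $\cC_k$ adds one progression of difference $2^{e+1+p}$, and so at most one point per interval. Thus~\eqref{eq:knots} holds with $r=2N+p+1$.

{\em Step 2: Virtual receivers.} Let $\mathcal S_k$ be the space of $C^{r-2}$ functions that are polynomials of degree less than $r$ between consecutive points of $\cC_k$. Then $\mathcal S_{k+1}\subseteq\mathcal S_k$. Write $\cC_k=\{\cdots<\xi_i<\xi_{i+1}<\cdots\}$, and let $\nu(t)$ be the largest $i$ with $\xi_i\le t$. We use the basic facts on B-splines~\cite{deBoor}: the elements of $\mathcal S_k$ are the combinations of functions $B_i$ supported on $[\xi_i,\xi_{i+r}]$, and on $[\xi_j,\xi_{j+1})$ the functions $B_{j-r+1},\dots,B_j$ form a basis of the polynomials of degree less than $r$.

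Divide time into $f$ frames of a fixed length $F>2T_K$, and measure $t$ from the start of its frame. In each frame draw independent rows $g_i\sim\mathcal{CN}(0,I_M)$. Define the $r\times M$ channel $\tilde H_k(t)$ to have the rows
\begin{equation}
\gamma_k\sum_iB_i^{(m)}(t+)\,g_i,\qquad m=0,\dots,r-1,
\end{equation}
where $B_i^{(m)}(t+)$ is the right derivative of order $m$ and $\gamma_k$ is a constant. Virtual receiver $k$ knows the $g_i$ and observes $\tilde y_k(t)=\tilde H_k(t)x(t)+\tilde z_k(t)$, with unit Gaussian noise.

Over a frame, $\tilde H_k$ is a Gaussian vector. Its support is the linear space of sampled derivatives of functions in $\mathcal S_k^M$, and so contains the support of $\tilde H_{k+1}$. If $\gamma_k/\gamma_{k+1}$ is large enough, the covariance of $\tilde H_k$ therefore dominates that of $\tilde H_{k+1}$. Then $\tilde H_k=\tilde H_{k+1}+G$ in distribution, with $G$ independent and Gaussian.

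Let $U$ be independent of the virtual channels and noises, jointly with $X$. Lemma~\ref{lem:fade}, with $V=\tilde H_{k+1}X$ and conditioning variable $(U,\tilde H_{k+1})$, gives
\begin{equation}\label{eq:order}
h(\tilde Y_{k+1}|\tilde H_{k+1},U)\le h(\tilde Y_k|\tilde H_k,U)+nC\eta(\rho).
\end{equation}

{\em Step 3: Simulation.} By the basis property, $\tilde H_k(t)$ is $\gamma_k$ times a fixed invertible matrix times the stack of the rows $g_i$ with $\nu(t)-r<i\le\nu(t)$. Choose $\gamma_K,\gamma_{K-1},\dots,\gamma_1$ in turn, each large enough for Step 2 and so that inverting this factor leaves a noise covariance at most $I$. After adding noise, virtual receiver $k$ has $g_ix(t)$ in independent unit noise for each of these $i$.

To a block $[a,a+T_k)$ that lies inside a frame, assign the $N$ rows $g_i$ with $\nu(a)-N<i\le\nu(a)$. By the upper bound in~\eqref{eq:knots}, they are available throughout the block. By the lower bound, different blocks get disjoint sets of rows. So virtual receiver $k$ can generate the channels and outputs of receiver $k$ on all such blocks, with the correct law given the input.

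Let $O$ consist of the channels and outputs of all actual receivers on their blocks that cross a frame boundary. It contains at most $2fKT_K$ output vectors, so
\[
I(W^K;O)\le2fKT_KN\log(1+F\rho).
\]

{\em Step 4: Summation.} Fano's inequality and Step 3 give
\[
nR_k\le I(W_k;O|W^{k-1})+I(W_k;\tilde Y_k|\tilde H_k,O,W^{k-1})+o(n).
\]
Sum over $k$, expand as in~\eqref{eq:chain}, and use~\eqref{eq:order} with $U=(O,W^k)$:
\[
n\sum_kR_k\le I(W^K;O)+h(\tilde Y_1|\tilde H_1)-h(\tilde Z_K)+nC\eta(\rho)+o(n).
\]
The two entropies differ by at most $nr\log(1+C\rho)$. Hence $d_\Sigma\le r+2KT_KN/F$. Letting $F\to\infty$ completes the proof of Theorem~\ref{thm:fixed}.

\section{Time-Varying Coherence Times}

The preceding proof needs one ordering of the receivers by speed that is valid at all times. If the coherence time of a receiver can change, the answer is different.

\begin{theorem}\label{thm:vary}
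Let $T\ge1$ and $J\ge1$ be integers. Over all $M$, $K$ and coherence patterns whose block lengths lie in $[T,2^JT]$, the supremum of $d_\Sigma$ with CSIR is
\begin{equation}\label{eq:octave}
N\Big(2+J-\frac1T\Big).
\end{equation}
Without CSIR, the supremum over these channels and over $T$ is $N(2+J)$.
\end{theorem}

For a general range $[T_{\min},T_{\max}]$ with $T_{\max}\ge2T_{\min}$, it follows that the supremum with CSIR lies between the values of~\eqref{eq:octave} at $T=T_{\min}$ and the two integers $J$ nearest to $\log_2(T_{\max}/T_{\min})$.

\subsection{Achievability}

{\em Signals in one phase.} There are $J+2$ levels, with periods $p_i$ and block lengths $\ell_i$ given by
\[
p_0=T-1,\quad\ell_0=T,\qquad p_i=\ell_i=2^{i-1}T\quad(1\le i\le J+1).
\]
If $T=1$, level 0 is omitted everywhere. Let $S$ be the shift, $Sx(t)=x(t+1)$, and define
\[
F_i=\prod_{j<i}(1-S^{p_j}).
\]
Thus $F_0=1$. For $i\ge1$ the polynomial $F_i$ has degree $\sum_{j<i}p_j=\ell_i-1$, so it just fits in a block of length $\ell_i$.

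A {\em class} is a pair $c=(i,\tau)$ with $0\le\tau<p_i$. Order the set $\mathcal I$ of classes lexicographically. A {\em phase} consists of slots $0,\dots,\Lambda-1$, where $\Lambda$ is a large multiple of $2^JT$. Put $n_i=\Lambda/\ell_i-3$ and $M=N(\Lambda/T-3)$. Class $c=(i,\tau)$ carries a vector $u_c\in\C^{Nn_i}$, padded with zeros to length $M$.

The transmitter sends $x=\sum_ix_i$, where $x_i$ solves the recursion
\begin{equation}
F_ix_i(t)=u_{(i,\,t\bmod p_i)},\qquad t\ge0,
\end{equation}
with its first $\deg F_i$ values zero. Since $F_ix_i$ has period $p_i$, we have $F_jx_i=0$ for $j>i$.

{\em Roles.} A receiver in role $c=(i,\tau)$ has $n_i$ consecutive blocks of length $\ell_i$ in the phase. They start at slot $\ell_i+\tau$ if $i\ge1$, and at slot $T$ if $i=0$. The two remaining parts of the phase have length at least $T$, and are cut into blocks with lengths in $[T,2T]$.

In each of the $n_i$ blocks, take a slot $t\equiv\tau\pmod{p_i}$, namely the first slot of the block if $i\ge1$. If $H$ is the channel of that block, the receiver can compute
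\begin{equation}
F_iy(t)=H\Big(u_c+\sum_{j>i}F_ix_j(t)\Big)+\text{noise}.
\end{equation}
The $n_i$ independent channels give a square, almost surely invertible system for $u_c$. Therefore a receiver in role $c$ recovers $u_c$, up to noise, once it has the vectors of all larger classes in that phase.

{\em Exchange of roles.} Fix $b\ge2$. One period has $b^{|\mathcal I|}$ phases and there are as many receivers, both indexed by $\{1,\dots,b\}^{\mathcal I}$. Let $u_c(\pi)$ be the vector of class $c$ in phase $\pi$.

If $\pi_c<b$, this vector consists of new symbols for receiver $\pi$. If $\pi_c=b$, it is chosen so that the sum of $u_c$ over the $b$ phases that agree with $\pi$ outside coordinate $c$ is zero. In a phase $\pi\ne\sigma$, receiver $\sigma$ takes the role of the largest class $c$ with $\pi_c\ne\sigma_c$. Its role in phase $\sigma$ is arbitrary.

We claim that receiver $\sigma$ recovers $u_c(\pi)$ whenever $\pi$ agrees with $\sigma$ in all coordinates larger than $c$. Use downward induction on $c$.
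\begin{itemize}
\item If $\pi_c\ne\sigma_c$, the receiver has role $c$ in phase $\pi$. By induction it has $u_{c'}(\pi)$ for every $c'>c$, so it recovers $u_c(\pi)$.
\item If $\pi_c=\sigma_c$, the first case supplies $u_c$ in the $b-1$ phases obtained from $\pi$ by changing coordinate $c$. The zero sum then gives $u_c(\pi)$.
\end{itemize}

In particular, receiver $\sigma$ recovers every $u_c(\sigma)$. All operations are linear, so this is a zero-forcing scheme. Its sum is
\[
\Big(1-\frac1b\Big)\frac N\Lambda\sum_ip_in_i\ \longrightarrow\ N\sum_i\frac{p_i}{\ell_i}=N\Big(\frac{T-1}T+J+1\Big)
\]
as $b,\Lambda\to\infty$. Lemma~\ref{lem:pilot} gives both lower bounds, since dilation preserves the ratio $2^J$.

\subsection{Outer Bound}

For $g\in T\Z$, let $j(g)$ be the largest $j\le J$ such that $2^jT$ divides $g$. The {\em window} of $g$ is the set of integers in the open interval $(g-2^{j(g)}T,\,g+2^{j(g)}T)$.

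Every block contains a point of $T\Z$. Choose one, $g$, with the largest $j(g)$. Then the block lies in the window of $g$. If $j(g)<J$, this holds because both endpoints of the open interval have a larger value of $j$. If $j(g)=J$, it holds because the block has length at most $2^JT$. Disjoint blocks get different windows.

Give a single virtual receiver $N$ antennas for each window. They are active during that window and have an independent constant Rayleigh channel, known to this receiver. It can simulate any actual receiver, so it can decode all messages.

At most $J+2$ windows contain a given slot, and their average number is
\[
w=\sum_{j=0}^{J-1}\frac{2^{j+1}T-1}{2^{j+1}T}+\frac{2^{J+1}T-1}{2^JT}=J+2-\frac1T .
\]
Fano's inequality and concavity give $C_\Sigma(\rho)\le Nw\log(1+(J+2)\rho/w)$. This completes the proof of Theorem~\ref{thm:vary}.

\subsection{Numerical Example}

Let $N=1$, $T=2$ and $J=1$. The periods are $1,2,4$, and the three kinds of receivers apply $1$, $1-S$ and $1-S-S^2+S^3$ to blocks of lengths $2,2,4$. The levels contribute $1/2$, $1$ and $1$. Block lengths that vary between 2 and 4 thus allow $5/2$ degrees of freedom in the limit. By Theorem~\ref{thm:fixed}, fixed coherence times with integer ratios never allow more than 2.

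\section{Conclusion and Discussion}

With aligned blocks and equal numbers of receive antennas, coherence disparity saves training and nothing more. With fixed coherence times and arbitrary offsets it gives a bounded factor, which is two for integer ratios and tends to two as $N$ grows for arbitrary ratios. With varying coherence times it gives one degree of freedom per receive antenna and octave.

Theorems~\ref{thm:fixed} and~\ref{thm:vary} give extreme values over classes of channels, and do not give the region of each pattern. The scheme of Theorem~\ref{thm:vary} needs very many receivers, with patterns known in advance. For fixed coherence times with non-integer ratios the exact constant remains open; for $N=1$ it lies between 2 and 3. The region for unequal numbers of receive antennas is also not determined here.

\appendices

\section{Proof of Lemma~\ref{lem:fade}}\label{app:fade}

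Let $\mathbb D$ be the closed unit disc, let $A^\delta$ be the open $\delta$-neighborhood of a set $A$, and let $\vol$ be Lebesgue measure. The geometric input is the following estimate.

\begin{lemma}\label{lem:kakeya}
Let $0<\delta,\lambda\le1/2$ and $L=\log(1/(\delta\lambda))$. Let $E\subset\{x\in\C^d:|x|\le2\}\times\mathbb D$ be compact. Let $B$ be the set of $b\in\C^d$, $|b|\le1$, for which there is an $a\in\C^d$, $|a|\le1$, such that $\{s\in\mathbb D:(a+sb,s)\in E\}$ has area at least $\lambda$. Then, with $C$ depending only on $d$,
\[
\vol(B^\delta)\le C(L^2/\lambda)^{d+1}\vol(E^\delta).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:kakeya}.
\end{IEEEproof}

Write $\lfloor v\rfloor$ for the result of rounding down all real and imaginary parts of $v$.

\begin{lemma}\label{lem:entropy}
Let $a,b$ be jointly distributed in the unit ball of $\C^d$. Let $s\in\mathbb D$ be independent of them, with density at most $\Phi$, where $\Phi\ge1$. For $\delta\le1/10$,
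\[
H(\lfloor b/\delta\rfloor)\le H\big(\lfloor(a+sb)/\delta\rfloor\,\big|\,s\big)+C\log\big(\Phi\log(1/\delta)\big).
\]
\end{lemma}
\begin{IEEEproof}
Call the cubes of the $\delta$-grid cells. Let $e^{-\iota}$ be the probability of the cell that contains $b$. For each fixed $s$, define $\iota_s$ likewise for $a+sb$. The two entropies are $\E\iota$ and $\E\iota_s$.

Choose an integer $m\le C\log(1/\delta)$ such that the unit ball meets at most $e^m$ cells. Then $\Pr(\iota>u)\le e^{m-u}$, so $\E\min(\iota,m)\ge\E\iota-1$. Put $\lambda=1/(2\Phi m)$. For integers $0\le h\le m$, define the compact sets
\[
E_h=\big\{(x,s):|x|\le2,\ s\in\mathbb D,\ \Pr(|a+sb-x|\le\sqrt{2d}\,\delta)\ge e^{-h}\big\},
\]
where the probability is over $(a,b)$. At every point $(x,s)$ of $E_h^\delta$, the same inequality holds with radius $(\sqrt{2d}+2)\delta$. Markov's inequality on each slice gives $\vol(E_h^\delta)\le Ce^h\delta^{2d}$. By Lemma~\ref{lem:kakeya}, the corresponding set $B_h$ meets at most $\Gamma e^h$ cells, where $\Gamma=C(L^2/\lambda)^{d+1}$.

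Put $\gamma=\log(m(m+1)\Gamma)$ and $h^*=\lfloor\min(\iota,m)-\gamma\rfloor$. The event that $h^*\ge0$ and $b\in B_{h^*}$ has probability at most $\sum_{h=0}^m\Gamma e^he^{-h-\gamma}=1/m$. Outside this event, the set of $s$ with $\iota_s\le h^*$ has area less than $\lambda$, because such $s$ satisfy $(a+sb,s)\in E_{h^*}$. Hence $\Pr(\iota_s\le h^*)\le2/m$. As $\iota_s\ge0$ and $h^*\le m$,
\[
\E\iota_s\ge\E h^*-2\ge\E\iota-\gamma-4 .
\]
Finally, $\gamma\le C\log(\Phi m)$.
\end{IEEEproof}

We now prove Lemma~\ref{lem:fade}. Two standard facts are used, with constants that depend only on the dimension. First, $h(V+Z)=H(\lfloor V\rfloor)+O(1)$, because $I(V;V+Z\mid\lfloor V\rfloor)$ and $H(\lfloor V\rfloor\mid V+Z)$ are both bounded. Second, $H(\lfloor\beta V\rfloor)\le H(\lfloor V\rfloor)+O(1)$ for complex $|\beta|\le1$.

{\em Reduction to a scalar.} Take $f=1$ and $U$ constant. The matrix $G$ is a linear function of a standard Gaussian vector in some $\C^k$. That vector has the law of $t\theta$, where $\theta$ is uniform on the unit sphere and $t\in\C$ is independent, with density proportional to $|t|^{2k-2}e^{-|t|^2}$. Given $\theta$, we have $GX=tY$ with $|Y|\le C|X|$. So it suffices to prove
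\begin{equation}\label{eq:scalar}
H(\lfloor V\rfloor)\le H(\lfloor V+tY\rfloor\mid t)+C\eta\big(\E|V|^2+\E|Y|^2\big)
\end{equation}
for $(V,Y)$ independent of $t$.

{\em Bounded inputs.} Suppose that $|V|,|Y|\le Q$, where $Q$ is at least a large constant $Q_0$, and put $\ell=\log Q$. The event $\mathcal E=\{1/\ell\le|t|\le\ell\}$ has probability at least $1-C/\ell$. Given $\mathcal E$, the variable $s=1/(\ell t)$ lies in $\mathbb D$ and has density at most $C\ell^6$.

Apply Lemma~\ref{lem:entropy} with $\delta=1/Q$, $b=V/Q$ and $a=Y/(\ell Q)$. Since $(a+sb)/\delta=(V+tY)/(\ell t)$ and $|\ell t|\ge1$,
\[
H(\lfloor V\rfloor)\le H(\lfloor V+tY\rfloor\mid t,\mathcal E)+C\log\ell .
\]
Multiplying by $\Pr(\mathcal E)$ and using $H(\lfloor V\rfloor)\le C\ell$ removes the conditioning on $\mathcal E$ at a cost $O(1)$.

{\em General inputs.} Condition on the positive integer $\kappa=\lceil\log_2(Q_0+|V|+|Y|)\rceil$ and apply the bounded case with $Q=2^\kappa$. Both $H(\kappa)$ and $\E\log\kappa$ are at most $1+\log\E\kappa$, which proves~\eqref{eq:scalar}. Concavity of $\eta$ then gives the case $f=1$ with arbitrary $U$.

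{\em Several frames.} We use the telescoping argument of Csisz\'ar and K\"orner~\cite{CK}. Put $A_i=V_i+Z_i$, $A_i'=V_i+G_iX_i+Z_i$ and
\[
U_i=\big(U,(A'_j,G_j)_{j<i},(A_j)_{j>i}\big).
\]
Replacing $A_i$ by $A_i'$ one index at a time gives
\[
h\big((A_i)_i|U\big)-h\big((A_i')_i|(G_i)_i,U\big)=\sum_i\big[h(A_i|U_i)-h(A_i'|G_i,U_i)\big].
\]
The pair $(G_i,Z_i)$ is independent of $(V_i,X_i,U_i)$. The case $f=1$ and concavity of $\eta$ complete the proof.

\section{Proof of Lemma~\ref{lem:kakeya}}\label{app:kakeya}

The plan follows Dvir's finite field argument~\cite{Dvir}: construct a function adapted to $E$, and propagate its smallness along lines. In place of a polynomial we use a quaternionic plurisubharmonic function in the sense of Alesker~\cite{Alesker}. The Pfaffian formalism is that of~\cite{AV}, and the envelope and comparison arguments are modeled on Bedford and Taylor~\cite{BT}. All the facts needed from this theory are proved below.

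\subsection{The Operator}

Let $m=d+1$, and write the points of $\C^{2m}$ as $q=(z,w)$ with $z,w\in\C^m$. Let $\Omega$ be the real matrix with $\Omega(z,w)=(-w,z)$. For $e\ne0$, the vectors $e$ and $\Omega\bar e$ are orthogonal and have equal length. A set $q+\C e+\C\,\Omega\bar e\cong\mathbb R^4$ is called a {\em quaternionic line}. A continuous real function is {\em admissible} if it is subharmonic on every quaternionic line. Admissible functions are subharmonic on $\C^{2m}$, which is an orthogonal sum of such lines.

For a Hermitian matrix $A$ of size $2m$, put $Q(A)=A+\Omega^TA^T\Omega$. If $A=(\partial_j\partial_{\bar k}u)$ is the complex Hessian of $u$ and $|e|=1$, the Laplacian of $u$ along the line of $e$ is $4e^TQ(A)\bar e$. So a smooth $u$ is admissible exactly when $Q(A)\succeq0$ everywhere.

The matrix $Q(A)\Omega^T=A\Omega^T-(A\Omega^T)^T$ is antisymmetric. Define the polynomial
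\[
\cM(A)=\operatorname{Pf}(Q(A)\Omega^T)/\operatorname{Pf}(\Omega^T),
\]
which is homogeneous of degree $m$. We have $\cM(A)^2=\det Q(A)$ and $\cM(I/2)=1$. By continuity, $\cM(A)=\sqrt{\det Q(A)}$ on the convex cone $\{A:Q(A)\succeq0\}$. On this cone, $\cM$ therefore does not decrease when a positive semidefinite matrix is added to $A$. We write $Q(u)$ and $\cM(u)$ for the values at the complex Hessian of $u$.

{\em Comparison.} Let $u$ be smooth and $v$ be $C^{1,1}$, both admissible on $\C^{2m}$. If $u<v$ on the boundary of a ball $\mathcal B$, then
\begin{equation}\label{eq:compare}
\int_{\mathcal B\cap\{v<u\}}\cM(u)\le\int_{\mathcal B}\cM(v).
\end{equation}

To prove this, use the exterior algebra with generators $\epsilon_1,\dots,\epsilon_{2m}$ and the operators $d_0=\sum_j\epsilon_j\partial_j$ and $d_1=\sum_{k,l}\epsilon_k\Omega_{kl}\partial_{\bar l}$. Put $\omega(A)=\sum_{j,k}(A\Omega^T)_{jk}\,\epsilon_j\wedge\epsilon_k$. With a fixed normalization of the top degree, $\omega(A)^m=\cM(A)$. Also $d_0^2=0$, and $d_0d_1u$ is $\omega$ of the complex Hessian of $u$.

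First let $v$ be smooth. Put $g=u-v$ and $\Theta_s=(d_0d_1(v+sg))^{m-1}$, so that $d_0\Theta_s=0$. Let $\chi:\mathbb R\to[0,1]$ be smooth, nondecreasing and zero on $(-\infty,0]$. Then $\chi(g)$ vanishes near $\partial\mathcal B$, and integration by parts gives
\begin{align*}
\int_{\mathcal B}\chi(g)\big(\cM(u)-\cM(v)\big)&=m\int_0^1\!\!\int_{\mathcal B}\chi(g)\,d_0d_1g\wedge\Theta_s\,ds\\
&=-m\int_0^1\!\!\int_{\mathcal B}\chi'(g)\,d_0g\wedge d_1g\wedge\Theta_s\,ds .
\end{align*}
Here $m\,d_0g\wedge d_1g\wedge\Theta_s$ is the derivative of $\cM$, at the Hessian of the admissible function $v+sg$, in the positive semidefinite direction $(\partial_jg\,\partial_{\bar k}g)$. It is nonnegative, so $\int_{\mathcal B}\chi(g)\cM(u)\le\int_{\mathcal B}\cM(v)$.

For $v\in C^{1,1}$, mollify. This preserves admissibility, and the second derivatives converge boundedly almost everywhere. Letting $\chi$ increase to the indicator of $(0,\infty)$ proves~\eqref{eq:compare}.

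\subsection{An Envelope of Small Mass}

Choose a smooth $\phi:\C^{2m}\to[0,1]$ that equals 1 within distance $6\delta$ of $E\times\{0\}$, is supported within distance $8\delta$ of it, and has $\|D^2\phi\|\le C\delta^{-2}$. Its support lies in $\{|q|\le7\}$ and has volume at most $C\delta^{2m}\vol(E^\delta)$. Define
\[
v=\sup\{u:u\text{ admissible},\ u\le-\phi\}.
\]
In $\mathbb R^4$ the function $-1/(c+|p|^2)$ has Laplacian $8c/(c+|p|^2)^3$. So $-100/(1+|q|^2)$ is a competitor in the supremum, and
\begin{equation}\label{eq:decay}
-100/(1+|q|^2)\le v\le-\phi .
\end{equation}

If $u$ is a competitor, so is $u(\cdot+h)-|h|\sup|\nabla\phi|$. Hence $v$ is Lipschitz. It inherits the sub-mean value property on quaternionic lines, so it is itself a competitor.

The function $\frac12(v(\cdot+h)+v(\cdot-h))-C\delta^{-2}|h|^2$ is then a competitor too, and is therefore at most $v$. This gives $D^2v\preceq C\delta^{-2}I$ in the sense of distributions. Together with $\Delta v\ge0$, it shows that $v\in C^{1,1}$ and $\|D^2v\|\le C\delta^{-2}$. Thus $0\le\cM(v)\le C\delta^{-2m}$ almost everywhere.

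Next, $\cM(v)=0$ almost everywhere outside the support of $\phi$. Otherwise there is a point $q_0$ outside the support at which $v$ has a second-order Taylor polynomial $P$ with $Q(P)\succ0$. Then $q_0$ is not a local maximum of $v$, so $v(q_0)<0$. For small $\alpha>0$ the polynomial
\[
P_r(q)=P(q)-\alpha|q-q_0|^2+\alpha r^2/2
\]
is admissible. For small $r$ it is less than $v$ on $|q-q_0|=r$, and less than $-\phi=0$ inside that sphere. Replacing $v$ by $\max(v,P_r)$ inside the sphere gives a competitor that exceeds $v$ at $q_0$, a contradiction. We conclude that
\begin{equation}\label{eq:mass}
\int_{\C^{2m}}\cM(v)\le C\vol(E^\delta).
\end{equation}

\subsection{Propagation Along Lines}

Put $R=1/\delta$ and
\[
\mathcal G=\{(\tau b',\tau):b'\in B^\delta,\ \tau\in\C,\ R\le|\tau|\le2R\}\subset\C^m .
\]
Then $\vol(\mathcal G)\ge cR^{2m}\vol(B^\delta)$. We claim that
\begin{equation}\label{eq:small}
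v(z,w)\le-\varepsilon\quad\text{for }z\in\mathcal G,\ |w|\le\delta,\qquad\text{where }\varepsilon=c\lambda/(R^2L).
\end{equation}

Let $z=(\tau b',\tau)$. Choose $b\in B$ with $|b-b'|<\delta$. Take a corresponding $a$, and the compact set $\Sigma=\{s\in\mathbb D:(a+sb,s)\in E\}$ of area at least $\lambda$. Put $b''=b'-a/\tau$ and $\theta=(b'',1)$, so that $|b''-b|\le2\delta$ and $|\theta|\le3$. The function
\[
\psi(s,s')=v\big((a,0)+s\theta,\ w+s'\bar\theta\big),\qquad(s,s')\in\C^2,
\]
is the restriction of $v$ to a quaternionic line. So it is subharmonic and nonpositive on $\mathbb R^4$, and $\psi(\tau,0)=v(z,w)$. On $\mathcal K=\Sigma\times\delta\mathbb D$, the argument of $v$ is within $2\delta+\delta+3\delta$ of $E\times\{0\}$. Hence $\psi\le-1$ on $\mathcal K$.

Consider the Newtonian potential
\[
\mathcal U(p)=\delta^{-2}\int_{\mathcal K}|p-p'|^{-2}\,dp',\qquad p\in\mathbb R^4 .
\]
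It is continuous, harmonic outside $\mathcal K$, and tends to zero at infinity. Since $\int_{\mathbb D}(|s-s_0|^2+r^2)^{-1}ds\le\pi\log(1+r^{-2})$, integration over $s'\in\delta\mathbb D$ gives $\mathcal U\le CL$ everywhere. The maximum principle outside $\mathcal K$ now yields $\psi\le-\mathcal U/(CL)$. Finally $\mathcal U(\tau,0)\ge c\lambda/R^2$, which proves~\eqref{eq:small}.

\subsection{Comparison with a Logarithm}

Let $\mathcal B$ be the ball about the origin of radius $R'=A_0(\delta\lambda)^{-2}$, where $A_0$ is a large constant. It contains $\mathcal G\times\{|w|\le\delta\}$. Define
\[
u(z,w)=\kappa\log\frac{|w|^2+\delta^2}{6R'^2},\qquad\kappa=\frac{\varepsilon}{2\log(6R'^2/\delta^2)} .
\]
This function is plurisubharmonic, hence admissible. On $\mathcal B$ it satisfies $-\varepsilon/2\le u\le-\kappa$. Moreover,
\[
\kappa\ge\frac{c\lambda\delta^2}{L^2\log A_0}\ge\frac{c\lambda^3\delta^4}{\log A_0}>\frac{100}{R'^2}
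\]
once $A_0$ is large enough in terms of $d$. By~\eqref{eq:decay}, $u<v$ on $\partial\mathcal B$. By~\eqref{eq:small}, $v<u$ on $\mathcal G\times\{|w|\le\delta\}$.

Let $A_w$ be the complex Hessian of $u$ in $w$. Then $Q(u)=\operatorname{diag}(A_w^T,A_w)$, and so
\[
\cM(u)=\det A_w=\frac{\kappa^m\delta^2}{(|w|^2+\delta^2)^{m+1}} .
\]
Its integral over $|w|\le\delta$ is $c\kappa^m$. Now~\eqref{eq:compare} and~\eqref{eq:mass} give
\[
(\kappa R^2)^m\vol(B^\delta)\le C\vol(E^\delta).
\]
Since $\kappa R^2\ge c\lambda/L^2$ and $m=d+1$, Lemma~\ref{lem:kakeya} follows.

\end{document}
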